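\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{{\cal A}}\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}\newcommand{\cF}{{\cal F}}
\newcommand{\cO}{{\cal O}}\newcommand{\cH}{{\cal H}}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\gG}{\mathfrak g}\newcommand{\gp}{\mathfrak p}
\newcommand{\e}{\varepsilon}\newcommand{\La}{\Lambda}
\newcommand{\f}{\phi}\newcommand{\om}{\omega}
\newcommand{\dr}{\partial}
\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\bf #1}\par\nopagebreak\bigskip}
\newcounter{thm}
\newenvironment{stat}[1]{\par\medskip\refstepcounter{thm}{\bf #1 \thethm:}}{\par\medskip}
\newenvironment{pf}{\par{\it Proof:}}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

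{\parindent=0pt

{\large\bf Ward identities of massless Lagrangian systems without
infrared power counting}
\bigskip

The complete Green functions of massless fields are infrared divergent
in general, and their Ward identities have been proved under
power-counting conditions which exclude this divergence. We remove
these conditions. A generic Euclidean invariant Lagrangian system on
$\R^n$ with reducible gauge supersymmetries is considered. If it has no
ultraviolet anomaly, it possesses tempered Green functions which obey
the Ward identities and the Schwinger--Dyson equations to all orders.
Only their translation invariance can be obstructed. For $n\geq3$ and
at most $n-3$ stages of reducibility, the obstruction is governed by a
finite-dimensional space of symmetries of the free Lagrangian. A
necessary and sufficient condition for its absence is given, and all
solutions are described. Massless three-dimensional Yang--Mills theory
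and its supersymmetric version are shown to be unobstructed. Their Green
functions depend on finitely many constants at each order.
}

\sect{I. INTRODUCTION}

Ward identities constrain the complete Green functions of a quantized
degenerate Lagrangian system. Bashkirov and Sardanashvily \cite{bs}
derived them on $\R^n$ for even and odd fields with reducible gauge
supersymmetries of any order in derivatives. Their derivation is a
change of variables in symbolic functional integrals, and it leaves
aside the existence of the Green functions. This problem has an
ultraviolet part and an infrared one.

The ultraviolet part is now understood in great generality
\cite{uv,cost}. The Jacobian term of \cite{bs} becomes a local BRST
cocycle, the anomaly. If it is removable, one obtains a quantum BRST
differential on observables, but not yet their expectation values on
$\R^n$. To our knowledge, Ward identities for the latter have been
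proved only under infrared power-counting conditions, which forbid
relevant interactions of massless fields. The strongest results are
those of Fr\"ob, Holland and Hollands \cite{fhh} and of Efremov, Guida
and Kopper \cite{egk} on four-dimensional gauge theories. The existence
theorem of Duch \cite{duch} in Minkowski space has hypotheses of the
same kind. Without them, Feynman integrals diverge even at generic
external momenta, as they do in three-dimensional Yang--Mills theory
\cite{jt}. These divergences are known to signal vacuum condensates
\cite{jt,ope}, and they can be subtracted graph by graph \cite{rstar}.
However, such a subtraction need not respect the field equations and the
Ward identities.

We impose no infrared condition on the interaction. Let the system be
free of the ultraviolet anomaly (Section III). Then the following holds
to all orders of the loop expansion.

(i) For any $n\geq2$, there exist tempered Green functions which obey
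the Ward identities and the Schwinger--Dyson equations (Section VI).

(ii) Let $n\geq3$, and let the system be at most $(n-3)$-stage
reducible. These functions can be chosen Euclidean invariant iff no
current has a nonzero constant divergence modulo field equations and
BRST variations, in the precise sense of (\ref{rel}) below. The currents
to be examined come from a finite-dimensional space determined by the
free Lagrangian (Sections V and VI).

(iii) In the scale covariant case, invariant Green functions can be
chosen homogeneous up to logarithms. Their ambiguity consists of
condensates of the dimension dictated by the perturbative order (Section
VII).

In Section VIII, all the hypotheses are verified for three-dimensional
Yang--Mills theory. This includes the supersymmetric model of \cite{bs}
for a class of simple Lie superalgebras.

Section III is a standard application of flow equations
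\cite{flow,fhh}, included because we need it for generic Lagrangians.
Our notion of a state follows Costello and Gwilliam \cite{cg}; see
\cite{ks} for the massless free scalar. Statement (i) is a Euclidean
relative of the deformation of BRST states with a localized interaction
\cite{df}. The extension of distributions subject to differential
equations was studied in \cite{bw}. The relation between BRST cohomology
and conserved currents, and its modification by gauge fixing, is due to
\cite{bbh,hen}.

Our Green functions are formal power series. We claim neither positivity
nor clustering, and the values of the condensates are not fixed by
perturbation theory.

\sect{II. GAUGE-FIXED LAGRANGIAN SYSTEMS}

Let us consider a Lagrangian system on $\R^n$, $n\geq2$, after its BV
extension and gauge fixing \cite{bs,bv}. Its finitely many fields $\f^a$
include ghosts, antighosts and auxiliary fields. The antifields $\f^*_a$
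are kept as external sources. They have the opposite parity and the
ghost number $-1-{\rm gh}\,\f^a$. Commutators are graded, and the Koszul
sign rule is understood.

Functionals are described by their kernels in momentum space. Let
$\cB_k$ consist of the functionals of degree $k$ in fields and
antifields with a smooth kernel on $\R^{nk}$. Let $\cA_k$ consist of the
translation invariant ones with a smooth kernel on
\[
Z_k=\{p_1+\cdots+p_k=0\}.
\]
These are Fr\'echet spaces. We put $\cB_0=\cA_0=\C$,
$\cB=\oplus_k\cB_k$ and $\cA=\oplus_k\cA_k$. Elements of $\cB$ are
called observables. The restriction of kernels $\pi:\cB\to\cA$ is onto,
and its null space consists of total derivatives. A functional is local
if its kernels are polynomials. By $\cJ^r$ is meant the span of the
terms containing at least $r$ antifields, and $\cJ=\cJ^1$.

Given an even scalar function $v(p)$, let $\Delta_v$ be the odd operator
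which contracts a field and an antifield of momenta $\pm p$ with the
weight $v(p)$. Given a covariance $C(p)$, let $\dr_C$ be the even
operator which contracts two fields with the weight $C(p)$. They act on
$\cA$ and $\cB$ and commute with $\pi$ whenever $v$ and $C$ are
compactly supported distributions. We denote by $(A,B)_v$ and
$\{A,B\}_C$ the terms of $\Delta_v(AB)$ and $\dr_C(AB)$ in which the
contraction joins $A$ to $B$. For $A\in\cA$ and smooth weights, they
involve no integration. In particular, $(.,.)=(.,.)_1$ is the
antibracket. Products of elements of $\cA$, such as $e^W$ below, serve
only as generating functions of connected contractions.

The gauge-fixed BV action is an even local functional
\[
S=S_0-I,\qquad (S,S)=0,
\]
of ghost number zero. Here $S_0$ is quadratic, and $I$ is a formal sum
of terms $I_k\in\cA_k$, $k\geq3$. The order of derivatives is arbitrary,
and the gauge algebra need not close off shell. Let $Q=-(S_0,.)$ be the
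free differential. We assume the following.

(A) A compact group $G$ acts linearly on the fields, preserving both
gradings, and acts on $\R^n$ through $SO(n)$ or $O(n)$. It leaves $S$
invariant. We include in $G$ the transformation
$(-1)^{{\rm parity}+{\rm gh}}$.

(B) The kernel $K(p)$ of the antifield-free part of $S_0$ is invertible
for real $p\neq0$.

(C) The complex $(\cK,Q)$ of linear observables with polynomial kernels
has no cohomology in negative ghost numbers.

Condition (C) says that the ghosts account for all Noether and
higher-stage Noether identities of the free Lagrangian. Note that $\cK$
is a complex of free $\C[p]$-modules. We call the system at most
$N$-stage reducible, $N\geq-1$, if the fibre of $\cK$ at $p=0$ has no
cohomology below the degree $-N-2$. This holds if all antifields have
ghost number $\geq-N-2$ before gauge fixing, because gauge fixing only
adds contractible pairs and changes variables.

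Since $|\det K(p)|^2$ is a rotation invariant polynomial, we have
\begin{equation}\label{inv}
K^{-1}(p)=\frac{M(p)}{|p|^{2\mu}\vartheta(p^2)},
\end{equation}
where $M$ is a polynomial matrix and the polynomial $\vartheta$ has no
zeros on $[0,\infty)$.

Let us write $Q=\kappa+Q'+Q''$, where the summands change the number of
antifields by $-1$, $0$, $1$. On linear observables, $\kappa$ sends
antifields to fields by means of $-K$. For $p\neq0$, let $P$ be equal to
$\kappa^{-1}$ on fields and to zero on antifields. The equality
$[\kappa,Q']=0$ implies $[Q',P]=0$, and obviously $Q''P=PQ''=0$. Hence
\begin{equation}\label{hom}
[Q,P]=1 .
\end{equation}
The equality $[Q',P]=0$ also says that $M$ is $Q'$-invariant. Therefore
only $\kappa$ contributes to the commutator
\begin{equation}\label{gauss}
[Q,\dr_{wM}]=\Delta_v,\qquad v=|p|^{2\mu}\vartheta(p^2)\,w,
\end{equation}
where $w$ is any even compactly supported scalar distribution.

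\sect{III. THE MASTER EQUATION AND EFFECTIVE ACTION}

Let $\chi$ be a smooth radial function, equal to $1$ for $|p|\leq1$ and
to $0$ for $|p|\geq2$. For $\La\geq1$, we put
\[
\chi_\La(p)=\chi(p/\La),\qquad C=(1-\chi_\La)K^{-1},\qquad
\dot C=\dr_\La C .
\]
A family of kernels $F^\La$ is said to be of order $d$ if
\[
|\dr_p^\alpha F^\La(p)|\leq\La^{d-|\alpha|}P_\alpha(|p|/\La,\log\La)
\]
for all $\alpha$ and some polynomials $P_\alpha$. By (\ref{inv}),
$\dot C$ is of finite order. An effective action is an even
$G$-invariant family of ghost number zero,
\[
W^\La=\sum_{l\geq0,\,k\geq1}\e^{2l+k-2}\,W^\La_{lk},\qquad
W^\La_{lk}\in\cA_k,\qquad W_{01}=W_{02}=0,
\]
whose kernels are of finite order, which obeys the flow equation
\begin{equation}\label{flow}
\dr_\La W=\dr_{\dot C}W+\tfrac12\{W,W\}_{\dot C}
\end{equation}
up to constants, and for which $W_{0k}^\La\to I_k$ as $\La\to\infty$.
Here $l$ counts loops, $\hbar=\e^2$, and the fields are rescaled by
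$\e$. Thus $e^W$ is the renormalized integral of $e^I$ over the modes
above $\La$. Let us put
\[
\Sigma=QW+\Delta_{\chi_\La}W+\tfrac12(W,W)_{\chi_\La},\qquad
D=Q+\Delta_{\chi_\La}+(W,.)_{\chi_\La}.
\]
We call $W$ anomaly-free if it obeys the quantum master equation
$\Sigma=0$. In this case $D^2=0$.

\begin{stat}{Theorem}\label{tuv}
Effective actions exist. Let $\Sigma$ vanish below $l$ loops. Then its
$l$-loop part $\Sigma_l^\La$ tends, as $\La\to\infty$, to a local
functional $a$ with $(S,a)=0$, and $a=0$ implies $\Sigma_l=0$. For $l=0$
we have $a=0$. For $l>0$ and any invariant local $b$ of ghost number
zero, one can change $W$ at $l$ and more loops so that $a$ is replaced
with $a-(S,b)$.
\end{stat}

\begin{pf}
We use induction on $l$ and then on $k$. The right-hand side $F^\La$ of
the equation for $W_{lk}$ is already known, and it has some integer
order $d-1$. Let $\tau$ take the Taylor polynomial of degree $d$ at
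$p=0$, with $\tau=0$ for $d<0$. Then
\begin{equation}\label{sol}
W^\La_{lk}=w_{lk}+\int_1^\La\tau F^\lambda d\lambda-
\int_\La^\infty(1-\tau)F^\lambda d\lambda
\end{equation}
is a solution for any invariant polynomial $w_{lk}$. By Taylor's
formula, both integrals are of order $d$. A bracket $\{.,.\}_{\dot C}$
vanishes for $\sum|p_i|<\La$. So $\tau F=0$ for $l=0$, and we take
$w_{0k}=I_k$.

By (\ref{gauss}), the operator $\dr_\La-\dr_{\dot C}$ commutes with
$Q+\Delta_{\chi_\La}$. Since $\Sigma e^W=(Q+\Delta_{\chi_\La})e^W$, we
obtain
\[
\dr_\La\Sigma=\dr_{\dot C}\Sigma+\{W,\Sigma\}_{\dot C},\qquad
D\Sigma=0 .
\]
At $l$ loops the first equality reads
$\dr_\La\Sigma_l=\{W_0,\Sigma_l\}_{\dot C}$, where $W_0$ is the tree
part. Hence $\Sigma_l^\La(p)$ is independent of $\La$ for
$\La>\sum|p_i|$. Its limit $a$ is polynomial because $\Sigma_l$ has
finite order. If $a=0$, the same equation gives $\Sigma_{lk}=0$ by
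induction on $k$. The equality $D\Sigma=0$ tends to $Qa+(I,a)=0$. For
$l=0$ we have $a=\frac12(S,S)=0$.

For $l>0$, let us add to $W_l$ the solution of
$\dr_\La V=\{W_0,V\}_{\dot C}$ with the limit $b$, given by (\ref{sol}),
and then reconstruct the higher loops. This adds $Qb+(I,b)=-(S,b)$ to
$a$.
\end{pf}

In Sections IV--VII, an anomaly-free $W$ and a value of $\La$ are fixed.

\sect{IV. GREEN FUNCTIONS}

By a {\it state} is meant an even $\C[[\e]]$-linear map
$\om=\sum\e^j\om_j:\cB[[\e]]\to\C[[\e]]$ of ghost number zero, with
every $\om_j$ continuous on every $\cB_k$, such that
\begin{equation}\label{state}
\om(1)=1,\qquad \om(\cJ)=0,\qquad \om\circ D=0 .
\end{equation}
It plays the role of the integral over the modes below $\La$. A {\it
vacuum} is a $G$-invariant state which is translation invariant, i.e.,
which factorizes through $\pi$. Averaging over $G$ turns any translation
invariant state into a vacuum.

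Let $f$ be a linear observable with a compactly supported kernel. Its
insertion into the integral over the modes above $\La$ is the operator
\[
\wh f=e^{-W}\big(f+\{f,.\}_C\big)e^W=f+\{f,.\}_C+\{f,W\}_C
\]
on $\cB[[\e]]$. These operators commute. The complete Green functions
are
\begin{equation}\label{green}
\langle f_1\cdots f_k\rangle=\om(\wh f_1\cdots\wh f_k\,1).
\end{equation}
They are tempered distributions, because $\om_j|_{\cB_k}$ has compact
support and all derivatives of the kernels of $W$ are polynomially
bounded.

Let us choose $\La_0$ so that $\chi_{\La_0}=1$ on the support of $f$,
and put $\wt C=(\chi_{\La_0}-\chi_\La)K^{-1}$. By (\ref{gauss}),
conjugation by $e^{\dr_{\wt C}}$ takes $Q+\Delta_{\chi_{\La_0}}$ to
$Q+\Delta_{\chi_\La}$. It also takes $f$ to $f+\{f,.\}_C$. Applying it
to $[Q+\Delta_{\chi_{\La_0}},f]=Qf+(f,.)$, we obtain
\begin{equation}\label{comm}
[D,\wh f]=\wh{Qf}+(f,.)+(f,W).
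\end{equation}
We define Green functions with one composite field $\wh u(f)$ by
\[
\langle f_1\cdots f_k\,\wh u(f)\rangle=
\om(\wh f_1\cdots\wh f_k\,[D,\wh f]\,1).
\]
At the tree level, $\wh u(f)=-(S,f)$. Thus $\wh u(f)$ is the
renormalized BRST variation if $f$ is a field, and minus the
renormalized Euler--Lagrange expression if $f$ is an antifield.

Let $f_1,\ldots,f_k$ be fields and $f^*$ an antifield. Let us apply
$\om\circ D=0$ to $\wh f_1\cdots\wh f_k1$ and to
$f^*\wh f_1\cdots\wh f_k1$. By (\ref{comm}), we obtain the Ward
identities and the Schwinger--Dyson equations
\begin{gather}
\sum_i\pm\langle f_1\cdots\wh u(f_i)\cdots f_k\rangle=0,\label{ward}\\
\langle\wh u(f^*)f_1\cdots f_k\rangle+
\sum_i\pm(f^*,f_i)\langle f_1\cdots f_{i-1}f_{i+1}\cdots f_k\rangle=0 .
\label{sd}
\end{gather}
The identities (\ref{ward}) are the renormalized form of the
anomaly-free Ward identities of \cite{bs}.

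Conversely, (\ref{ward}) and (\ref{sd}) imply $\om\circ D=0$ if
$\om(\cJ)=0$. Indeed, $D\cJ^2\subset\cJ$, products of linear observables
span a dense subspace of $\cB_k$, and $\wh f_1\cdots\wh f_k1$ equals
$f_1\cdots f_k$ up to terms of lower degree and terms $O(\e)$. For the
same reason, the Green functions determine $\om$.

The choice of $\La$ is immaterial. The linear flow
$\dr_\La B=\dr_{\dot C}B+\{W,B\}_{\dot C}$ identifies the observables at
different $\La$. It preserves $1$ and $\cJ$, and intertwines the
operators $D$ and $\wh f$.

\sect{V. INFRARED COHOMOLOGY}

Let us treat the cases $\cB$ and $\cA$ simultaneously. For $r\geq0$, let
$\cC^{-r}$ be the space of $G$-invariant elements of ghost number $-r$,
taken modulo $\cJ^{r+1}$. We put $\cC^r=0$ for $r>0$. Since $D$ removes
at most one antifield, it makes $\cC[[\e]]$ a complex. Invariant states
(for $\cB$) and vacua (for $\cA$) are exactly the normalized continuous
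functionals on $\cC^0[[\e]]$ which vanish on $D\cC^{-1}[[\e]]$.

Let $w_0$ be a rotation invariant distribution with $|p|^{2\mu}w_0=1$,
e.g., the Hadamard finite part of $|p|^{-2\mu}$. Let us put
$\Gamma=\chi_\La w_0M/\vartheta$. By (\ref{gauss}),
\begin{equation}\label{wick}
\wt D=e^{\dr_\Gamma}De^{-\dr_\Gamma}=Q+\e D_1+\e^2D_2+\cdots .
\end{equation}
Each $D_i$ maps each component $\cC_k$ continuously into finitely many
components. We write $\om=\wt\om\circ e^{\dr_\Gamma}$. The problem is
thus governed by the spaces
\[
\cO=H^{-1}(\cC,Q),\qquad \cH=H^0(\cC,Q).
\]
They are graded by the degree $k$ and depend only on $S_0$ and $G$. An
element of $\cO$ is represented by a field variation which changes the
free gauge-fixed action by a free BRST variation.

\begin{stat}{Lemma}\label{lloc}
Taking the Taylor series of kernels at $p=0$ induces an isomorphism on
the cohomology of $(\cC_k,Q)$. Moreover:

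(i) A continuous functional on $\cC_k^{-1}$ which vanishes on $\ker Q$
equals $\eta\circ Q$ for a continuous functional $\eta$ on $\cC^0_k$.

(ii) Continuous functionals on $\cC_k^0$ which vanish on $Q\cC_k^{-1}$
are supported at $p=0$, and they separate the points of $\cH_k$.
\end{stat}

\begin{pf}
The Taylor map is onto by Borel's lemma. Its null space consists of the
kernels which are flat at $p=0$. Let $P_i$ be the operator $P$ acting on
the $i$th argument. Away from the origin, let us put
\[
\sigma=\sum_{i=1}^k\frac{|p_i|^{2\mu}}
{|p_1|^{2\mu}+\cdots+|p_k|^{2\mu}}\,P_i .
\]
By (\ref{inv}), its coefficients are smooth there, and all their
derivatives have at most power singularities at the origin. Hence
$\sigma$ acts on flat kernels. It is equivariant, lowers the ghost
number by one and adds one antifield, so it descends to $\cC$. By
(\ref{hom}), $[Q,\sigma]=1$. Thus the flat subcomplex is acyclic, which
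proves the first assertion.

Consequently, an element of $\cC^0_k$ is exact iff its Taylor series is
exact. By Krull's intersection theorem, applied before averaging over
$G$ and permutations, the latter holds iff it holds modulo every power
of the maximal ideal. So $Q\cC_k^{-1}$ is closed. The open mapping and
Hahn--Banach theorems give (i) and the separation property. The
functionals in (ii) vanish on flat kernels, so they are supported at
$p=0$.
\end{pf}

In position space, the functionals in (ii) are polynomial solutions of
the free field equations and free Ward identities. We call them
condensates.

In order to bound $\cO$, we use a variant of the acyclicity lemma of
Peskine and Szpiro \cite{ps}.

\begin{stat}{Lemma}\label{lacy}
Let $F$ be a bounded complex of finitely generated free modules over a
regular Noetherian ring. Suppose that, for every prime $\gp$, the fibre
of $F$ over the residue field of $\gp$ has no cohomology below the
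degree $-{\rm ht}\,\gp$. Then $F$ has no cohomology in negative degrees.
\end{stat}

\begin{pf}
Let $i<0$ be the lowest degree with $H^i(F)\neq0$. Let us localize at an
associated prime $\gp$ of $H^i(F)$ and remove contractible summands. The
resulting minimal complex starts in a degree $\geq-{\rm ht}\,\gp$. The
cokernel of $F^{i-1}\to F^i$ then has projective dimension at most
${\rm ht}\,\gp+i<{\rm ht}\,\gp$. By the Auslander--Buchsbaum formula,
its depth is positive. But it contains the module $H^i(F)$ of depth
zero, a contradiction.
\end{pf}

\begin{stat}{Theorem}\label{tobs}
In the case of $\cB$, we have $\cO=0$. In the case of $\cA$, let
$n\geq3$ and $N\leq n-3$. Then $\cO$ is finite-dimensional, and
$\cO_k=0$ whenever $k\geq3$ and $k(n-N-2)\geq n$.
\end{stat}

\begin{pf}
Let $\cK_k$ be the complex $\cK^{\otimes k}$, restricted to $Z_k$ in the
case of $\cA$, and localized at the origin. Completion is flat, and
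taking invariants of $G$ and of permutations is exact. So, by Lemma
\ref{lloc}, it suffices to study $\cK_k/\cF$. Here $\cF^{-r}$ consists
of the terms with more than $r$ antifields. We have the exact sequence
\begin{equation}\label{seq}
H^{-1}(\cK_k)\to H^{-1}(\cK_k/\cF)\to H^0(\cF).
\end{equation}
Suppose that $\kappa$ has no homology on $\cK_k$ in positive antifield
degree. Then $H^0(\cF)=0$. Indeed, the term of a cocycle with the fewest
antifields equals $\kappa y$ with $y\in\cF^{-1}$. We subtract $Qy$ and
repeat.

In the case of $\cB$, the tensor product is over $\C$. By the K\"unneth
formula, condition (C) and the injectivity of $K$, both outer terms of
(\ref{seq}) vanish.

Let us turn to $\cA$. The components with $k\leq1$ are
finite-dimensional. For $k=2$, the invariant formal complex is finitely
generated over $\C[[p^2]]$, by Hilbert's finiteness theorem for
covariants. By (\ref{inv}) and (\ref{hom}), its cohomology is
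annihilated by $|p|^{2\mu}$. So it is finite-dimensional.

Let $k\geq3$ and $\nu=N+2\leq n-1$. We first consider the fibres of
$\cK$ at complex momenta near the origin. If $p^2\neq0$, the fibre is
acyclic by (\ref{hom}). At $p=0$, its cohomology lies in degrees
$\geq-\nu$. At the generic point of the cone $p^2=0$, the local ring is
a discrete valuation ring, so condition (C) implies that the cohomology
of the fibre lies in degrees $\geq-1$. The same is true at every nonzero
null vector, since $SO(n,\C)$ is transitive on them.

A prime $\gp$ corresponds to an irreducible subvariety of the
complexified $Z_k$ through the origin. If some $p_i^2$ is nonzero on it,
the fibre of $\cK_k$ at $\gp$ is acyclic. Otherwise, let $k_0$ of the
momenta vanish at its generic point, and let $k_1=k-k_0$ of them be
nonzero and null. The cohomology of the fibre then lies in degrees
$\geq-(k_1+\nu k_0)$. The value $k_1=1$ is impossible, and
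\begin{equation}\label{ht}
{\rm ht}\,\gp\geq
\begin{cases}
nk_0+k_1, & k_1\geq3,\\
nk_0+1, & k_1=2,\\
n(k-1), & k_1=0 .
\end{cases}
\end{equation}
Only the first line needs a proof. The sum of $k_1$ nonzero null vectors
is a submersion to $\C^n$ unless they are all proportional. So the
non-collinear solutions of $\sum p_i=0$ form a set of dimension
$k_1(n-1)-n$. The collinear ones form a set of dimension $n+k_1-3$,
which is not larger when $n\geq3$ and $k_1\geq3$. Subtracting from
$\dim Z_k=n(k-1)$ gives the first line.

If $k_1=2$, then $k_0\geq1$. Therefore
$k_1+\nu k_0\leq{\rm ht}\,\gp$ in the first two cases of (\ref{ht}). The
third case is the origin, and there this inequality holds if
$k(n-\nu)\geq n$. Applying Lemma \ref{lacy} to the localizations of
$\cK_k$, we find that $H^{-1}(\cK_k)$ is supported at the origin, hence
finite-dimensional. It vanishes if $k(n-\nu)\geq n$, in particular for
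all $k\geq n$.

Finally, let us grade the complex $(\cK_k,\kappa)$ by minus the number
of antifields. The same argument applies to it with $\nu=1$. Since
$k(n-1)\geq n$, it has no homology in positive antifield degree. So
$H^0(\cF)=0$, and (\ref{seq}) completes the proof.
\end{pf}

\sect{VI. WARD IDENTITIES}

We now solve the equations (\ref{state}), and thereby (\ref{ward}) and
(\ref{sd}).

\begin{stat}{Theorem}\label{talt}
Let $\dim\cO<\infty$. An invariant state (for $\cB$) or a vacuum (for
$\cA$) exists iff there are no $X\in\cC^{-1}[[\e]]$ and $m\geq0$ such
that
\begin{equation}\label{rel}
DX=\e^m\cdot1+O(\e^{m+1})\quad\text{in }\ \cC^0[[\e]].
\end{equation}
In this case, each $\wt\om_j$ is determined by the lower orders up to a
family of condensates which vanishes on $1$ and on at most $\dim\cO$
fixed observables. Every such choice can be continued to all orders.
\end{stat}

\begin{pf}
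The relation (\ref{rel}) contradicts (\ref{state}). For the converse, we
may replace $D$ with $\wt D$, since $e^{\dr_\Gamma}1=1$.

Let us choose algebraic decompositions $\cC^{-1}=\ker Q\oplus U$ and
$\cC^0=QU\oplus\cH$. Solving order by order, we can add to any
$Q$-cocycle an element of $\e U[[\e]]$ so that its image under $\wt D$
lies in $\e\cH[[\e]]$. Let us lift a basis of $\cO$ in this way. Among
the lifts with a nonzero image, we take one whose image has the least
order in $\e$, say $\wt DX_1=\e^{m_1}Y_1$ with $Y_1(0)\neq0$. We choose
a linear form on $\cH$ which is equal to $1$ on $Y_1(0)$. Subtracting
$\C[[\e]]$-multiples of $X_1$ from the other lifts, we make this form
vanish on their images. Then we repeat the step with the other lifts.

We obtain elements $X_i$ such that the $X_i(0)$ represent a basis of
$\cO$. For each $i$, either $\wt DX_i=0$ or
\[
\wt DX_i=\e^{m_i}Y_i,\qquad m_i\geq1,
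\]
and the classes of these $Y_i(0)$ in $\cH$ are linearly independent.

Suppose that $1=\sum\lambda_iY_i(0)+Qy$. Then
$X=\sum\lambda_i\e^{m-m_i}X_i+\e^my$, $m=\max m_i$, satisfies
(\ref{rel}). So, in the absence of (\ref{rel}), the classes of $1$ and
of the $Y_i(0)$ are linearly independent.

Every solution obeys
\begin{equation}\label{ind}
\wt\om\circ\wt D=0,\qquad \wt\om(1)=1,\qquad \wt\om(Y_i)=0 .
\end{equation}
Let $\wt\om_{<j}=\sum_{i<j}\e^i\wt\om_i$ satisfy (\ref{ind}) modulo
$\e^j$. For $j=0$ this condition is empty. Then
\[
\wt\om_{<j}\circ\wt D=\e^j\psi+O(\e^{j+1}),
\]
where $\psi$ is continuous on each $\cC^{-1}_k$. Since $\wt D^2=0$, it
vanishes on $Q\cC^{-2}$. It also vanishes on every $X_i(0)$, because
$\wt\om_{<j}(\wt DX_i)$ is either zero or equal to
$\e^{m_i}\wt\om_{<j}(Y_i)=O(\e^{j+1})$. Thus $\psi$ vanishes on
$\ker Q$.

By Lemma \ref{lloc}(i), we have $\psi=-\wt\om_j\circ Q$ for some
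$\wt\om_j$, which is unique up to condensates. By Lemma \ref{lloc}(ii)
and the linear independence above, adding a condensate gives $\wt\om_j$
any prescribed values on $1$ and on the $Y_i(0)$. So (\ref{ind}) can be
satisfied modulo $\e^{j+1}$, with exactly the stated freedom.
\end{pf}

In the case of $\cA$, the relation (\ref{rel}) says that a constant is,
to the leading order, the sum of a total divergence, a BRST variation
and a term proportional to the field equations.

Let $T$ be a constant even matrix of ghost number zero which commutes
with $G$. We call $T$ an exact symmetry if it preserves the
antifield-free parts of $S_0$ and $W$. The ghost number itself is always
one. The functional $h_T=\int\f_a^*T^a_b\f^b\,d^nx$ then represents a
class in $\cO$.

\begin{stat}{Theorem}\label{tmain}
Let a Lagrangian system satisfy (A)--(C), and let $W$ be anomaly-free.

(i) For any $n\geq2$ and any $N$, there exists a state. Its Green
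functions are tempered, and they obey (\ref{ward}) and (\ref{sd}) to all
orders.

(ii) If $n\geq3$ and $N\leq n-3$, a vacuum exists iff there is no
relation (\ref{rel}) in $\cA$. All vacua are described by Theorem
\ref{talt}.

(iii) If the space $\cO$ for $\cA$ is spanned by the classes of exact
symmetries, a vacuum exists. All its condensates of degree $k>0$ can be
chosen freely at every order.
\end{stat}

\begin{pf}
For $\cB$ we have $\cO=0$. There are then no $Y_i$, and the class of $1$
is nonzero since $Q$ preserves the degree. So the construction in the
proof of Theorem \ref{talt} gives (i). Theorems \ref{tobs} and
\ref{talt} give (ii).

For (iii), it suffices to extend each $h_T$ to a $D$-cocycle of
$\cC[[\e]]$, since then again there are no $Y_i$. As $T$ preserves the
non-degenerate form $K$, we have $Qh_T\in\cJ$ and ${\rm str}\,T=0$.
Hence, modulo operators with values in $\cJ$, the commutator
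$[Q+\Delta_{\chi_{\La_0}},h_T]$ is the derivation
$\f\mapsto\chi_{\La_0}T\f$. This derivation commutes with $\dr_{\wt C}$.
Conjugating by $e^{\dr_{\wt C}}$ and acting on $e^W$, we obtain
\[
D\big(h_T+\{h_T,W\}_{\wt C}\big)=(h_T,W)_{\chi_{\La_0}}
\quad{\rm mod}\ \cJ .
\]
Let $\La_0\to\infty$. Both sides stabilize on compact sets of momenta.
The right-hand side becomes the variation of $W$ under $T$, which
vanishes modulo $\cJ$. So $h_T+\{h_T,W\}_C$ is a cocycle.
\end{pf}

The obstruction in (ii) does occur. For a free massless scalar, the
one-loop counterterm $W=\e\int\f\,d^nx$ is anomaly-free, and
$D\int\f^*d^nx=\e$. There are states with
$\langle\f(x)\rangle=-\e x^2/2n$, but there is no vacuum. At the other
extreme, let $K(0)$ be invertible. Then $\cO=0$ and $\cH=\C$, so the
vacuum is unique, and it is given by the usual Feynman rules.

\sect{VII. SCALING}

Let us assign the dimensions $\eta_a$, $n-\eta_a$ and $\delta$ to
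$\f^a$, $\f^*_a$ and $\e$. We call the system scale covariant if every
kernel at the order $\e^j$ in $S_0$ and $W^\La$ is homogeneous in
$(p,\La)$ of degree $n-j\delta$ minus the sum of the dimensions of its
arguments. Let $e_0$ be the derivation of $\cB$ which acts on kernels as
$\sum_ip_i\cdot\dr_{p_i}$ plus this sum. It multiplies a local monomial
by its dimension. We put
\[
E=e_0+\delta\,\e\dr_\e+\La\big(\dr_{\dot C}+\{W,.\}_{\dot C}\big),
\qquad E^*\om=\delta\,\e\dr_\e\circ\om-\om\circ E .
\]
The operator $e_0+\delta\e\dr_\e+\La\dr_\La$ commutes with $D$ by
homogeneity. The operator $\dr_\La-\dr_{\dot C}-\{W,.\}_{\dot C}$ does
so by (\ref{gauss}) and (\ref{flow}). The same reasoning applies to the
operators $\wh f$, and we obtain
\begin{equation}\label{scal}
[E,D]=0,\qquad [E,\wh f]=\wh{e_0f},\qquad E1=0 .
\end{equation}
Moreover, $E$ commutes with $G$ and preserves $\cJ$ and $\ker\pi$. Thus
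$E^*$ acts on the linear space of unnormalized vacua. Let us denote
$\om_{jk}=\om_j|_{\cB_k}$. We call a vacuum homogeneous if, for any $j$
and $k$, we have $((E^*)^s\om)_{jk}=0$ for all large $s$.

\begin{stat}{Theorem}\label{tscal}
If a scale covariant system has a vacuum, it has a homogeneous one. For
a homogeneous vacuum, the coefficient of $\e^j$ in
$\langle\f^{a_1}(\lambda x_1)\cdots\f^{a_k}(\lambda x_k)\rangle$ is
$\lambda^{j\delta-\eta_{a_1}-\cdots-\eta_{a_k}}$ times a polynomial in
$\log\lambda$.

If two homogeneous vacua agree below the order $\e^j$, the lowest-degree
component of their difference at this order is a condensate of dimension
$j\delta$. In the case (iii) of Theorem \ref{tmain}, every such
condensate of positive degree occurs.
\end{stat}

\begin{pf}
Let us order the pairs $(j,k)$ by $j+k$, and then by $j$. All initial
segments are finite. The term of order $\e^i$ in $W$ has degree at most
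$i+2$. Therefore
\[
(\om\circ D)_{jk}=\om_{jk}\circ Q+\cdots,\qquad
(E^*\om)_{jk}=\om_{jk}\circ(j\delta-e_0)+\cdots,
\]
where the dots involve only earlier components.

If these earlier components vanish, $\om_{jk}$ is a condensate. It is
then a finite sum of derivatives of the delta function, and a nonzero
polynomial in $j\delta-e_0$ annihilates it. By induction, the orbit of
any vacuum under $E^*$ spans a finite-dimensional space on each initial
segment.

Let us project $\om$ onto the generalized null space of $E^*$ on each
segment. These projections are compatible, and each of them is a
polynomial in $E^*$. Every equation (\ref{state}) involves only one
segment, and $(E^*\om)(1)=0$. So the result is a homogeneous vacuum. By
(\ref{scal}), $E^*$ acts on the Green functions as the Euler operator of
the stated degree, which gives the scaling law.

The first nonzero component of a difference of homogeneous vacua is a
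condensate killed by a power of $j\delta-e_0$. Since $e_0$ is
diagonalizable on condensates, it has dimension $j\delta$. Conversely,
in the case (iii) such a condensate can be added at the order $\e^j$ and
continued. The projection of the added solution keeps this leading
component.
\end{pf}

\sect{VIII. EXAMPLE. THREE-DIMENSIONAL SUPERSYMMETRIC YANG--MILLS THEORY}

Let $\gG$ be a finite-dimensional Lie superalgebra with an even
non-degenerate invariant supersymmetric form $h$. We assume that its
centre is zero, that every even invariant bilinear form is a multiple of
$h$, and that ${\rm sdim}\,\gG\neq0$. All compact simple Lie algebras
qualify. So do $osp(1|2s)$ and $sl(r|s)$ with $|r-s|\geq2$ \cite{kac}.

Let $n=3$ and $G=O(3)\times\mathbb Z_2$, the second factor being the one
required in (A). The fields are the $\gG$-valued gauge potential $A$,
ghost $c$ and antighost $\bar c$. Up to the sign conventions for
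antifields, the action is
\begin{multline*}
S=\int\Big[\tfrac14h(F_{\mu\nu},F_{\mu\nu})
+h\big(A^*_\mu-\dr_\mu\bar c,\ \dr_\mu c+[A_\mu,c]\big)
-\tfrac12h(c^*,[c,c])\\
+\tfrac12h(\bar c^*+\dr\cdot A,\ \bar c^*+\dr\cdot A)\Big]d^3x .
\end{multline*}
It comes from the minimal BV action by adding
$\frac12h(\bar c^*,\bar c^*)$ and shifting the antifields by the
gauge-fixing fermion $h(\bar c,\dr\cdot A)$. At zero antifields, it is
the Feynman gauge Lagrangian considered in \cite{bs}, and $\e$ is the
coupling constant.

The matrix $K$ is $p^2$ times a constant invertible one. The complex
$\cK$ is isomorphic to the Maxwell complex plus a contractible pair. So
(A)--(C) hold with $N=0$.

Let us give $A$, $c$, $\bar c$, $A^*$, $c^*$, $\bar c^*$ and a
derivative the weights $1,0,2,3,4,2$ and $1$. Then the Lagrangian has
weight $4$. We say that $W$ obeys ultraviolet power counting if each
kernel of $W_{lk}$ is of order $4-l$ minus the weight of its arguments.

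\begin{stat}{Theorem}\label{tym}
There is a unique anomaly-free $\gG$-invariant effective action which
obeys ultraviolet power counting. It is scale covariant, and it has
homogeneous $\gG$-invariant vacua. Their Green functions are Euclidean
invariant tempered distributions which satisfy (\ref{ward}) and
(\ref{sd}) to all orders. At each order $\e^j$, finitely many new
constants enter them. There are none for $j\leq1$. There are two for
$j=2$, namely, the condensates of $h(A,A)$ and $h(\bar c,c)$.
\end{stat}

\begin{pf}
{\it Ultraviolet part.} The formula (\ref{sol}) preserves
$\gG$-invariance and power counting. So the anomaly $a$ at $l\geq1$
loops has weight at most $3$. The reflection $x\to-x$ excludes odd
weights. There are no invariant linear terms, since $\gG$ has zero
centre. The remaining terms of ghost number one have weight $2$, and
they have the form
\[
h(\dr_\mu c,A_\mu),\qquad h(\bar c^*,c),\qquad
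t_{abd}\,c^aA_\mu^bA_\mu^d,\qquad t'_{abd}\,\bar c^ac^bc^d .
\]
The invariant functionals of ghost number zero and weight at most $3$
are spanned by $h(A,A)$ and $h(\bar c,c)$. The map $Q$ sends this span
isomorphically onto the span of the two quadratic terms above. So, by
Theorem \ref{tuv}, we may assume that $a$ is cubic, and then $Qa=0$. The
term of $Qa$ containing $\bar c^*$ shows that the $t'$-term vanishes.
The variational derivative of $Qa$ with respect to $A$ then gives
$t_{abd}c^a\dr_\mu c^b=0$, so that $a=0$.

Let two anomaly-free solutions be given. The first kernel in which they
differ is independent of $\La$ by (\ref{flow}). It is therefore local,
of weight at most $3$, and it is $Q$-closed by the master equation.
Hence it vanishes. A rescaling of $(p,\La)$ takes a solution to a
solution, so uniqueness implies scale covariance. Here $\delta=1/2$, and
the dimension of a field is its weight minus $1/2$.

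{\it Infrared part.} One cannot average over $\gG$ in general. Instead,
we replace $\cC$ with its quotient by the action of $\gG$, to which $D$
descends. In degree $k$, this quotient is obtained by tensoring the
complex of a single colour with the finite-dimensional space of
coinvariants $(\gG^{*\otimes k})_\gG$, and then taking invariants of $G$
and of permutations. So Sections V--VII apply to it without change.

Theorem \ref{tobs} gives $\cO_k=0$ for $k\geq3$. The coinvariants vanish
for $k=1$. For $k=2$, their even part is one-dimensional. It is spanned
by $h$, because ${\rm sdim}\,\gG\neq0$. We may therefore suppress the
colour. Up to signs, with $t=p^2$, we have
\begin{gather*}
QA=\dr c,\qquad Qc=0,\qquad Q\bar c=\dr\cdot A+\bar c^*,\\
QA^*=tA+\dr\bar c^*,\qquad Q\bar c^*=tc,\qquad
Qc^*=t\bar c+\dr\cdot A^* .
\end{gather*}
By Lemma \ref{lloc}, we may work with formal series in $t$. The general
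element of $\cC_2^{-1}$ and its image in $\cC_2^0$ are
\begin{align*}
X&=\alpha\,\bar c\,\dr\cdot A+\beta_1A^*\cdot A
+\beta_2(\dr\cdot A^*)(\dr\cdot A)+\beta_3c^*c+\beta_4\bar c^*\bar c,\\
QX&=\pm t\beta_1A\cdot A+(\pm\alpha\pm t\beta_2)(\dr\cdot A)^2
+t(\pm\alpha\pm\beta_3\pm\beta_4)\,\bar cc .
\end{align*}
So a cocycle is determined by the pair $(\beta_2,\beta_3)$. The
coboundaries of $A^*\cdot\dr\bar c$ and $c^*\bar c^*$ have the pairs
$(\pm1,0)$ and $(0,\pm t)$. Hence $\cO$ is spanned by the cocycle with
the pair $(0,1)$. This is $h_T$ for the ghost number $T$, which is an
exact symmetry. Theorems \ref{tmain}(iii) and \ref{tscal} now provide
homogeneous vacua.

An antifield-free monomial of ghost number zero with $k$ fields and $r$
derivatives has dimension $k/2+r$. So the constants at the order $\e^j$
correspond to the classes in $\cH$ with $k>0$ and $k+2r=j$. There are
finitely many of them, and none for $j\leq1$. The formula for $QX$ shows
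that $A\cdot A$ and $\bar cc$ form a basis of $\cH_2$.
\end{pf}

\end{document}
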